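\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Cons}[Thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}

\title{Families of cosmetic surgeries by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Ren: there are purely cosmetic surgeries along inequivalent slopes on hyperbolic manifolds with any number $n\ge3$ of cusps, and there are infinitely many asymmetric knots in $S^3$ with chirally cosmetic hyperbolic surgeries. The proofs use no computer calculation and no hidden symmetries.
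\end{abstract}

\maketitle

\section{Introduction}

Dehn fillings of an oriented $3$-manifold along two distinct slopes are called \textit{purely cosmetic} when some homeomorphism between them preserves orientation, and \textit{chirally cosmetic} when some homeomorphism between them reverses it. Gordon's cosmetic surgery conjecture \cite{Gor91} predicts that, for an irreducible manifold with torus boundary other than the solid torus, two purely cosmetic slopes are always related by a homeomorphism of the unfilled manifold. Surveys can be found in \cite{FPS25} and \cite[Problem~1.12]{K3}. We are concerned with two variants.

(1) Futer--Purcell--Schleimer proposed a version for hyperbolic manifolds with any number of cusps.

\begin{Conj}[{\cite[Conjecture~1.3]{FPS25}}]\label{conj:multi}
Two tuples of slopes that give purely cosmetic fillings of a cusped hyperbolic manifold are related by an orientation-preserving symmetry of that manifold.
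\end{Conj}

(2) Chirally cosmetic fillings along inequivalent slopes of $1$-cusped hyperbolic manifolds were found in \cite{BHW99,IJ18,FPS25}. For knots in $S^3$, however, the following was expected.

\begin{Conj}[{\cite[Question~1]{Ito21}, \cite[Problem~1.12(d)]{K3}}]\label{conj:chiral}
The only chiral knots with chirally cosmetic surgeries are the torus knots $T(2,n)$.
\end{Conj}

Ren \cite{Ren26} disproved Conjecture~\ref{conj:chiral}, and also Conjecture~\ref{conj:multi} when cusps may be left unfilled, by proving the next two theorems. The symbol $\infty$ marks an unfilled cusp.

\begin{Thm}[Ren]\label{thm:multi}
Let $n\ge3$. Some hyperbolic manifold $M$ with $n$ cusps has slopes $s,s'$ on its first cusp for which $M(s,\infty,\dots,\infty)$ and $M(s',\infty,\dots,\infty)$ are hyperbolic and purely cosmetic, although no homeomorphism of $M$ carries $(s,\infty,\dots,\infty)$ to $(s',\infty,\dots,\infty)$.
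\end{Thm}

\begin{Thm}[Ren]\label{thm:chiral}
Infinitely many knots in $S^3$ are asymmetric, hence chiral, and have a chirally cosmetic pair of hyperbolic surgeries.
\end{Thm}

Ren obtains the cosmetic pairs from a symmetry that permutes cusps cyclically. We keep this idea, along with his two sources of symmetry: a rotation of order $6$ of a thickened torus, and an orientation-reversing symmetry of a Brunnian link. The difficulty is to exclude unwanted symmetries, and \cite{Ren26} does so by determining entire symmetry groups. For Theorem~\ref{thm:multi} this takes a knot in an orbifold with no hidden symmetries, obtained from commensurator quotients, cusp fields and a genericity argument. For Theorem~\ref{thm:chiral} it takes verified SnapPy computations on a link with $48$ crossings.

In this paper we replace both steps by direct arguments. For Theorem~\ref{thm:multi}, the symmetry group turns out not to matter. After composing with a half-turn, an unwanted symmetry would be an involution, and an orientation-preserving involution cannot move a slope on a cusp that it preserves. For Theorem~\ref{thm:chiral}, we use a closed $3$-braid with many twists. A symmetry must respect the cyclic order of the twist regions, and a suitable choice of twisting numbers makes this impossible.

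Section~\ref{sec:general} recalls Ren's construction and a standard fact about long fillings. Theorem~\ref{thm:multi} is proved in Section~\ref{sec:multi}, and Theorem~\ref{thm:chiral} in Section~\ref{sec:chiral}.

\section{The construction and long fillings}\label{sec:general}

All $3$-manifolds are oriented, and hyperbolic metrics are complete and of finite volume. A \textit{symmetry} is a self-isometry. The symmetries of a hyperbolic manifold form a finite group, and by Mostow--Prasad rigidity each self-homeomorphism is homotopic to exactly one of them. A hyperbolic knot is \textit{asymmetric} if its complement has no symmetry but the identity.

\begin{Cons}[{\cite[Section~2]{Ren26}}]\label{cons:main}
Let $\phi$ be a homeomorphism of $N$ that cyclically permutes cusps $T_1,\dots,T_k$, in this order, and let $s$ be a slope on $T_1$ with $\phi^k(s)\ne s$. Form $M$ by filling $T_2,\dots,T_k$ along $\phi(s),\dots,\phi^{k-1}(s)$, and possibly filling further cusps along a $\phi$-invariant collection of slopes.
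\end{Cons}

Since $\phi$ carries the slopes $(s,\phi(s),\dots,\phi^{k-1}(s))$ on $(T_1,\dots,T_k)$ to $(\phi^k(s),\phi(s),\dots,\phi^{k-1}(s))$, it extends to a homeomorphism between the fillings of $M$ along $s$ and $\phi^k(s)$. These are purely cosmetic if $\phi$ preserves orientation, and chirally cosmetic otherwise.

The following lemma goes back to Kojima \cite{Koj88}; see also \cite[Theorem~3.1]{BHL19}.

\begin{Lem}\label{lem:long}
Let $N$ be hyperbolic, and let $\mathbf s$ be a collection of sufficiently long slopes on some of its cusps. Then $N(\mathbf s)$ is hyperbolic. Every homeomorphism $h$ of $N(\mathbf s)$ induces a symmetry $g$ of $N$ that preserves the collection $\mathbf s$ and acts as $h$ does on the unfilled cusps and their slopes. If $g=\id$, then $h$ is homotopic to the identity.
\end{Lem}

\begin{proof}
By Thurston's hyperbolic Dehn filling theorem \cite{Thu80}, as the slopes grow, $N(\mathbf s)$ is hyperbolic, the cores of the fillings are geodesics whose lengths tend to $0$, and the lengths of all other primitive closed geodesics stay bounded away from $0$. The symmetry homotopic to $h$ therefore permutes the cores, and restricts to a homeomorphism of their complement $N$ that preserves $\mathbf s$. Let $g$ be the symmetry homotopic to this restriction. The last assertion holds because $\pi_1(N)\to\pi_1(N(\mathbf s))$ is onto.
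\end{proof}

\section{Purely cosmetic surgeries with three or more cusps}\label{sec:multi}

We prove Theorem~\ref{thm:multi} using Construction~\ref{cons:main} with $k=2$.

A symmetry $g$ that preserves a cusp $T$ acts on a horospherical cross-section by a Euclidean isometry, and this isometry determines $g$. If $g$ reverses orientation, it fixes at most two slopes on $T$. If $g$ preserves orientation, it acts on $H_1(T)$ as a rotation, and consequently:
\begin{itemize}
\item[(a)] if $g$ fixes a slope on $T$, or if $g^2=\id$, then $g$ acts on $H_1(T)$ by $\pm1$;
\item[(b)] if $g$ acts on $H_1(T)$ by $-1$, then it is a half-turn of the cross-section, so $g^2=\id$.
\end{itemize}

\begin{Prop}\label{prop:parent}
For each $n\ge3$ there is a hyperbolic manifold $N$ with cusps $T_1,\dots,T_{n+1}$ and orientation-preserving symmetries $\phi,\iota$ such that:
\begin{enumerate}
\item $\phi$ exchanges $T_1$ and $T_2$, and $\phi^2$ fixes no slope on $T_1$;
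\item $\iota$ preserves $T_1$ and $T_2$, and acts by $-1$ on both $H_1(T_1)$ and $H_1(T_2)$.
\end{enumerate}
\end{Prop}

We first deduce the theorem, which holds for any such $N$.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Choose a long slope $s$ on $T_1$ such that no orientation-reversing symmetry of $N$ fixes $\phi(s)$. This excludes only finitely many slopes. Let $M$ be the filling of $T_2$ along $\phi(s)$, and put $s'=\phi^2(s)\ne s$. By Construction~\ref{cons:main} and Lemma~\ref{lem:long}, $M$ is hyperbolic with $n$ cusps, and its fillings along $s$ and $s'$ are hyperbolic and purely cosmetic.

Suppose a homeomorphism of $M$ takes $s$ to $s'$. Lemma~\ref{lem:long} gives a symmetry $g$ of $N$ that preserves $T_1$ and $T_2$, fixes $\phi(s)$, and takes $s$ to $s'$. By the choice of $s$, it preserves orientation, so it acts on $H_1(T_2)$ by $\pm1$ by (a). Composing with $\iota$ changes this sign and moves no slope on $T_1$, so we may assume the sign is $-1$. Then $g^2=\id$ by (b). By (a), $g$ acts on $H_1(T_1)$ by $\pm1$, which contradicts $g(s)=s'\ne s$.
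\end{proof}

To build $N$ we use the analogue of Menasco's theorem for thickened surfaces \cite[Theorems~1 and~2]{AA+19}: \textit{a link in $T^2\times I$ is hyperbolic if it has a reduced alternating diagram on $T^2$ whose regions are disks, and such that every disk whose boundary meets the diagram transversely in two points meets it in an embedded arc.} The last condition already excludes nugatory crossings.

\begin{proof}[Proof of Proposition~\ref{prop:parent}]
Let $\Lambda=\Z[e^{\pi i/3}]$ and $T^2=\C/\Lambda$, and let $\rho$ be the rotation of $T^2\times I$ given by multiplication by $e^{\pi i/3}$. Fix $n-2$ distinct radii in the interval $(1/2,1/\sqrt3)$, and draw the circles with these radii about every point of $\Lambda$. Two circles meet exactly when their centers are adjacent, in which case they cross twice, and no three circles have a common point. Color a region black if it lies inside an odd number of circles. This checkerboard coloring is invariant under $\Lambda$ and $\rho$. It therefore determines a $\rho$-invariant alternating link $J\subset T^2\times I$ with $n-2$ components, each preserved by $\rho$, and a $\rho$-invariant black spanning surface $\Sigma$.

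The union of the circles is connected and its complementary regions are bounded, so the regions of the diagram are disks. If the boundary of a disk in $\C$ crosses the circles in just two points, then by parity both lie on the same circle. The union of the other circles is connected and unbounded, so it misses the disk. Hence $J$ is hyperbolic.

Let $W$ be the double cover of the complement of $J$ defined by mod $2$ intersection with $\Sigma$, with deck involution $\tau$. The cover is trivial over $T^2\times\partial I$ and nontrivial on each meridian of $J$, so $W$ is hyperbolic with $4+(n-2)$ cusps. Let $T_1,T_2$ be the cusps over $T^2\times\{1\}$. As $\Sigma$ is invariant, $\rho$ lifts to $W$; let $\tilde\rho$ be the lift that preserves $T_1$ and $T_2$. It commutes with $\tau$, the only nontrivial deck transformation.

Both $\tilde\rho$ and $\tau$ preserve the cusp over a chosen component of $J$, together with the lifted meridian. By (a), they fix every slope on that cusp. So they extend over a long filling of it, which is a hyperbolic manifold $N$ with $n+1$ cusps. Let $\phi$ and $\iota$ be the symmetries of $N$ homotopic to $\tau\tilde\rho$ and $\tilde\rho^3$. Then $\phi$ exchanges $T_1$ and $T_2$, while on the homology of either cusp $\phi^2$ acts as a rotation of order $3$ and $\iota$ acts by $-1$.
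\end{proof}

\section{Chirally cosmetic surgeries on asymmetric knots}\label{sec:chiral}

We prove Theorem~\ref{thm:chiral} using Construction~\ref{cons:main} with $k=3$.

Let $L$ be the closure of the $3$-braid $(\sigma_1\sigma_2^{-1})^{15}$, with its crossings numbered by $j\in\Z/30$ in the order of the word. Following the strands, one finds that $L$ has three components $L_i$, $i\in\Z/3$, which can be numbered so that crossing $j$ is between $L_j$ and $L_{j+1}$. Just before crossing $j$, encircle its two strands by a \textit{crossing circle} $C_j$, bounding a disk $D_j$ transverse to the braid. Thus $D_j$ meets $L_j$ and $L_{j+1}$ once each. Along $L_0$, the disks occur in the cyclic order
\begin{equation}\label{eq:order}
D_0,\ D_2,\ D_3,\ D_5,\ D_6,\ \dots,\ D_{26},\ D_{27},\ D_{29}.
\end{equation}
Along any component of $L$, the disks alternate between those meeting one of the other two components and those meeting the other. Let $N$ be the complement of $L\cup C_0\cup\dots\cup C_{29}$. We name its cusps after the link components, and regard each $D_j$ as a thrice-punctured sphere in $N$.

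Draw the braid around the equator of the unit sphere in $\R^3$, with crossing $j$ at angle $2\pi j/30$, to the north for even $j$ and to the south for odd $j$. Let $\psi$ be the rotation by $2\pi/30$ about the polar axis, followed by the reflection in the equatorial plane. This reflection exchanges $\sigma_1$ and $\sigma_2^{-1}$, so $\psi$ is an orientation-reversing homeomorphism of $S^3$ with $\psi(L_i)=L_{i+1}$ and $\psi(C_j)=C_{j+1}$.

\begin{Prop}\label{prop:disks}
\mbox{}
\begin{enumerate}
\item The manifold $N$ has a hyperbolic metric in which the disks $D_j$ are totally geodesic.
\item A symmetry of $N$ that permutes the cusps $C_j$, taking longitudes to longitudes, permutes the disks $D_j$.
\end{enumerate}
\end{Prop}

We prove the proposition after the theorem. The use of unequal long slopes on crossing circles to destroy symmetries has precedents; see for example \cite[Theorem~6.1]{Ago23}.

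\begin{proof}[Proof of Theorem~\ref{thm:chiral}]
Give $C_j$ the \textit{weight} $w_j$, where
\[
(w_0,w_1,w_2,w_3,w_4)=(1,2,3,4,5),\qquad w_{j+5}=-w_j.
\]
Note that $w_j$ determines $j$ modulo $10$. Give $L_1$ the weight $-6$ and $L_2$ the weight $6$. For a large integer $t$, let $M_t$ be obtained from $N$ by filling each cusp of weight $w$ along the slope $1/(wt)$. Only $L_0$ is left unfilled, and $M_t$ is hyperbolic by Lemma~\ref{lem:long}.

\smallskip
\noindent\textit{The knots.} The surgery on $C_j$ inserts $-w_jt$ full twists at crossing $j$. The crossings $j$ and $j+15$ involve the same two components, and have opposite signs and opposite weights. So the twisting leaves the longitudes of $L$ unchanged, and afterwards any two components of $L$ form a closed $2$-braid of exponent sum zero, that is, an unlink. The surgeries on $L_1$ and $L_2$ then give $S^3$ again. Hence $M_t$ is the complement of a knot $K_t\subset S^3$, whose meridian and longitude are those of $L_0$. The length of the shortest geodesic of $M_t$ tends to $0$, so infinitely many of these knots are distinct.

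\smallskip
\noindent\textit{The surgeries.} The map $\phi=\psi^{-5}$ reverses orientation and negates slopes, and it sends $L_i$ to $L_{i+1}$ and $C_j$ to $C_{j-5}$. It therefore preserves the collection of slopes on the crossing circles. It sends $s=1/(6t)$ on $L_0$ successively to $-1/(6t)$ on $L_1$, to $1/(6t)$ on $L_2$, and to $-1/(6t)$ on $L_0$. By Construction~\ref{cons:main}, the $\pm1/(6t)$-surgeries on $K_t$ are chirally cosmetic. They are hyperbolic by Lemma~\ref{lem:long}, applied to all cusps of $N$.

\smallskip
\noindent\textit{Asymmetry.} By Lemma~\ref{lem:long}, it suffices to show that a symmetry $g$ of $N$ that preserves $L_0$ and the collection of filling slopes is the identity. Put $\delta=1$ if $g$ preserves orientation, and $\delta=-1$ otherwise. Suppose $g$ takes a cusp with weight $w$, meridian $\mu$ and longitude $\lambda$ to one with data $w',\mu',\lambda'$. Then
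\[
g(\mu+wt\lambda)=\epsilon(\mu'+w't\lambda'),\qquad\epsilon=\pm1,
\]
so $g(\mu)-\epsilon\mu'$ is divisible by $t$. Since $N$ has finitely many symmetries and $t$ is large, $g(\mu)=\epsilon\mu'$. It follows that $g(\lambda)=\pm\lambda'$ and $w'=\delta w$. In particular, $g$ permutes the cusps $C_j$ and their longitudes. By Proposition~\ref{prop:disks}, it permutes the disks $D_j$, and so it preserves adjacency in the cyclic order \eqref{eq:order}. The index of $g(D_j)$ is determined modulo $10$ by its weight, and modulo $3$ by the two components of $L$ that it meets.

If $\delta=-1$, then $g$ negates weights and exchanges $L_1$ and $L_2$. The index of $g(D_0)$ is then $5$ modulo $10$ and $2$ modulo $3$, and that of $g(D_2)$ is $7$ modulo $10$ and $0$ modulo $3$. So the adjacent disks $D_0,D_2$ go to $D_5,D_{27}$, which are not adjacent. This is a contradiction.

Thus $\delta=1$, and $g$ preserves every weight, every $L_i$, and hence every $D_j$. It then preserves each annulus between consecutive disks on the cusp $L_0$, so it preserves the sides of $D_0$. The restriction of $g$ to $D_0$ is therefore an orientation-preserving isometry of a thrice-punctured sphere fixing each puncture, which is the identity. Hence $g=\id$.
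\end{proof}

It remains to prove Proposition~\ref{prop:disks}. Thrice-punctured spheres in fully augmented link complements are classified in \cite{MR+25}; the case we need has a direct proof.

\begin{proof}[Proof of Proposition~\ref{prop:disks}]
(1) By work of Adams and of Agol--D.~Thurston, \textit{if a crossing circle is added at each twist region of a prime, twist-reduced diagram with at least two twist regions, and all full twists are removed, then the resulting link is hyperbolic, with totally geodesic crossing disks} (see \cite[Theorem~2.4]{FP07} and \cite[Corollary~7.19]{Pur20}). Our link arises in this way from the closed braid $(\sigma_1^3\sigma_2^{-3})^{15}$. That diagram is prime and twist-reduced, because collapsing its twist regions gives the edge graph of an antiprism, in which two faces share at most one vertex or one edge.

(2) Let $D$ be the image of one of the disks. Its boundary consists of the longitude of some $C_j$ and curves on two different components $L_a,L_b$. These three curves, suitably oriented, sum to zero in $H_1(N)$, which is free on the meridians. Some crossing circle links $L_a$ but not $L_b$, and the coefficient of its meridian shows that the curve on $L_a$ is a meridian. The same holds for $L_b$. The longitude of $C_j$ is homologous to the sum of the meridians of $L_j$ and $L_{j+1}$, so $\{L_a,L_b\}=\{L_j,L_{j+1}\}$.

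Suppose that $D\ne D_j$, so that $D$ is none of the disks $D_i$. The totally geodesic surfaces $D$ and $D_i$ have the same slope on any cusp they both enter, so they are disjoint near the cusps. A component of $D\cap D_i$ would thus be a simple closed geodesic in a thrice-punctured sphere, and there are none. So $D$ is disjoint from every $D_i$.

Now forget all link components except $L_j$, $L_{j+1}$ and $C_j$. What remains is a closed pure $2$-braid with its axis, and cutting its exterior along $D_j$ gives $D_j\times I$. The surface $D$ lies in this product, with boundary parallel to $\partial D_j$. It is incompressible there, since each essential simple closed curve on $D$ is parallel to a boundary curve. An incompressible surface in a product with such a boundary is isotopic to a level \cite[Proposition~3.1]{Wal68}. Hence $D\cup D_j$ cuts the exterior into two products, $R$ and $R'$.

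The union of $L_{j+2}$ with the disks that meet it is connected and misses $D\cup D_j$, so it lies in one of the products, say $R$. By alternation, it includes both neighbors of $D_j$ along $L_j$. Now $R'$ meets the torus around $L_j$ in a single annulus, which starts at $D_j$ and must end before reaching either neighbor. So the remaining disks $D_i$ with $i\ne j$, all of which meet $L_j$, lie in $R$ too. Thus $R'$ contains no forgotten component, and it is a product region in $N$ between $D$ and $D_j$. Isotopic totally geodesic surfaces coincide, so $D=D_j$, a contradiction.
\end{proof}

\end{document}
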